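\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Constants in the reverse Rogers-Shephard inequality]{On the best constants in the reverse Rogers-Shephard inequality for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that integrable log-concave functions on $\R^n$ with opposite barycenters satisfy
$f\star g(0)\int f\int g\leq\binom{2n}{n}f*g(0)\int f\star g$,
and that this constant is optimal up to a factor $3$ in every dimension. The constant in Alonso-Guti\'errez's inequality depends on the entropies and can be as large as $e^{2n+1}$. We also find the best dimension-free bound in terms of the entropies, and remove his assumption on the maxima. The main tool is a sharp functional form of Spingarn's inequality, for which we determine all the equality cases.
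\end{abstract}
\maketitle

\section{Introduction and notation}

Let $K,L\subseteq\R^n$ be convex bodies with the same barycenter, and write $|\cdot|$ for volume. Then
\begin{equation}\label{eq:bodies}
|K||L|\leq|K\cap L||K-L|\leq\binom{2n}{n}|K||L|.
\end{equation}
The upper bound is due to Rogers and Shephard \cite{RS} and the lower bound to Milman and Pajor \cite{MP}. The lower bound is also a consequence of Spingarn's inequality \cite{S}, according to which $|C|\leq|P_{H^\perp}C||C\cap H|$ for every centered convex body $C$ and every subspace $H$.

We are interested in the functional counterpart of \eqref{eq:bodies}. Let $\F(\R^n)$ be the class of upper semi-continuous log-concave functions with finite positive integral. Such functions attain their maximum and decay exponentially. Semi-continuity is only a normalization and affects none of the integrals below. For $f,g\in\F(\R^n)$, the Asplund product, the convolution and the entropy are
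$$
f\star g(x)=\sup_yf(y)g(x-y),\quad f*g(x)=\int f(y)g(x-y)dy,\quad \Ent(f)=-\frac{\int f\log f}{\int f}.
$$
When $f$ and $g$ have opposite barycenters we put
$$
R(f,g)=\frac{\|f\|_\infty\|g\|_\infty\int f\int g}{f*g(0)\int f\star g},\qquad
S(f,g)=\Ent\Big(\frac f{\|f\|_\infty}\Big)+\Ent\Big(\frac g{\|g\|_\infty}\Big).
$$
The range of $S(f,g)$ is $[0,2n]$.

The functional Rogers-Shephard inequality of \cite{AGJV} gives $R(f,g)\geq\binom{2n}n^{-1}$. In the other direction, Alonso-Guti\'errez \cite[Theorem 1.1]{A} proved that if, in addition, both functions attain their maximum at the origin, then
\begin{equation}\label{eq:A}
R(f,g)\leq e^{1+S(f,g)}\leq e^{2n+1}.
\end{equation}
Since then, the upper bound in \eqref{eq:bodies} has received further functional extensions \cite{AAGJV,MMZZ}, and the lower bound has been proved with $K+L$ in place of $K-L$ \cite{MNT,ACO}. The paper \cite{MNT} also contains functional forms of the lower bound, with different operations, for functions all of whose level sets are centered. We know of no earlier improvement of \eqref{eq:A}.

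Our first result needs no assumption on the maxima.

\begin{thm}\label{thm:main}
If $f,g\in\F(\R^n)$ have opposite barycenters, then
$$
f\star g(0)\int_{\R^n}f\int_{\R^n}g\leq\binom{2n}{n}\,f*g(0)\int_{\R^n}f\star g.
$$
In particular, if both functions attain their maximum at the origin, then
$$
\binom{2n}{n}^{-1}\leq R(f,g)\leq\binom{2n}{n}.
$$
\end{thm}

The dependence on the entropy is described by
$$
\Phi_n(S)=\min_{0<\alpha\leq1}\alpha^{-n}e^{\alpha S}=
\begin{cases}e^S,&0\leq S\leq n,\\ (eS/n)^n,&S\geq n.\end{cases}
$$

\begin{thm}\label{thm:entropy}
If $f,g\in\F(\R^n)$ have opposite barycenters and $S=S(f,g)$, then
$$
R(f,g)\leq\Phi_n(S)\leq\min\{e^S,(2e)^n\}.
$$
If both functions attain their maximum at the origin, then $R(f,g)\leq e^{-S}\Phi_n(S)^2$.
\end{thm}

The next theorem gives matching lower bounds. All the suprema in it are over pairs with opposite barycenters.

\begin{thm}\label{thm:optimal}
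\begin{enumerate}
\item[(i)] For every $n$, the supremum of $R(f,g)$ over functions with maximum at the origin is at least $\frac13\binom{2n}n$. For $n=1$ it equals $\binom{2n}{n}=2$.
\item[(ii)] For every $n$, the supremum of $R(f,g)$ subject to $S(f,g)=S$ equals $\Phi_n(S)$ if $0\leq S\leq n$, and is at least $\frac14\Phi_n(S)$ if $n<S\leq2n$.
\item[(iii)] For $a,b\geq0$, the supremum of $R(f,g)$ over all $n$ and all even $f,g$ with maximum $1$ and entropies $a$ and $b$ equals $e^{a+b}$.
\end{enumerate}
\end{thm}

\begin{rmk}
By (iii), $e^S$ is exactly the best dimension-free replacement for $e^{1+S}$ in \eqref{eq:A}. The best bound for $R(f,g)$ depending only on $n$ has order $4^n/\sqrt n$ under the hypotheses of \cite{A}, and order $(2e)^n$ if the maxima are unrestricted. We do not determine the bounded factors left open in (i) and (ii).
\end{rmk}

Theorem \ref{thm:main} comes from an inequality for sections and projections, whose constant we do find exactly. For $p\geq1$, let $\F_p(\R^n)$ consist of those $f\in\F(\R^n)$ with $f(0)>0$ such that
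$$
r\longmapsto r^{-p}\log\frac{f(0)}{f(rx)}\in(-\infty,\infty]
$$
is non-decreasing on $(0,\infty)$ for every $x$. For $p=1$ the monotonicity is automatic. For general $p$ it holds when $f=e^{-u^p}$, with $u\geq0$ convex and $u(0)=0$. An example is the gauge $u=\|\cdot\|_K$ of a convex body containing the origin, possibly on its boundary. For a function $F$ on $\R^k\times\R^m$ we write
$$
PF(x)=\sup_{y\in\R^m}F(x,y),\qquad C_p(k,m)=\frac{\Gamma\left(1+\frac{k+m}p\right)}{\Gamma\left(1+\frac kp\right)\Gamma\left(1+\frac mp\right)}.
$$

\begin{thm}\label{thm:sections}
Let $k,m\geq1$ and let $F\in\F_p(\R^k\times\R^m)$ satisfy $\int xF(x,y)dxdy=0$. Assume that $m\leq k$ or that $F(0)=\|F\|_\infty$. Then
$$
F(0)\int_{\R^{k+m}}F\leq C_p(k,m)\int_{\R^k}PF(x)dx\int_{\R^m}F(0,y)dy.
$$
Equality holds if and only if $F=F(0)e^{-\|\cdot\|_K^p}$ with $K=\{(x,Tx+y):x\in A,\ y\in B\}$, where $T$ is linear, $A\subseteq\R^k$ is a centered convex body and $B\subseteq\R^m$ is a convex body containing the origin.
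\end{thm}

For $p=1$ the constant is $\binom{k+m}k$, the same as in the opposite inequality proved in \cite{AAGJV}.

\begin{cor}\label{cor:p}
If $f,g\in\F_p(\R^n)$ have opposite barycenters, then
$$
f(0)g(0)\int_{\R^n}f\int_{\R^n}g\leq C_p(n,n)\,f*g(0)\int_{\R^n}f\star g.
$$
The constant is optimal up to a factor independent of $n$ and $p$.
\end{cor}

\begin{rmk}
When $-\log f$ and $-\log g$ are $p$-th powers of support functions, this inequality is the estimate for polars of $\ell_p$-differences in \cite[Theorem 1.2]{A}. The proof there works with one level set at a time and depends on homogeneity. For characteristic functions, letting $p\to\infty$ gives the lower bound in \eqref{eq:bodies} with no loss.
\end{rmk}

As in \cite{A}, we pass to a function on $\R^{2n}$ and use Ball's bodies \cite{B}. Applying concavity at the barycenter goes back to \cite{S,MP}. The difficulty is that the integral of $F$, its barycenter, and its section and projection correspond to Ball's bodies of different orders. We relate them by the one-dimensional Lemma \ref{lem:key}.

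Section \ref{sec:lemmas} contains this lemma and the other auxiliary results. The inequalities are proved in Section \ref{sec:proofs}, and the examples showing their optimality are constructed in Section \ref{sec:examples}.

\section{Technical lemmas}\label{sec:lemmas}

Fix $p\geq1$. We call $\varphi:(0,\infty)\to[0,\infty)$ a \emph{profile} if $-r^{-p}\log\varphi(r)$ is non-decreasing and the normalized moments
$$
M_q=M_q(\varphi)=\frac q{\Gamma(1+q/p)}\int_0^\infty r^{q-1}\varphi(r)dr,\qquad q=1,2,\dots,
$$
are finite and positive. For $\varphi(r)=e^{-r^p}$ they all equal $1$. The first lemma is the classical crossing argument behind Berwald-type inequalities.

\begin{lemma}\label{lem:crossing}
Let $\varphi$ be a profile with $M_j=1$. Let $X,Y$ be positive random variables with densities proportional to $r^{j-1}\varphi(r)$ and $r^{j-1}e^{-r^p}$. Then $\Pro(X>r)\leq\Pro(Y>r)$ for all $r$, and
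$$
M_{j+i}=\E X^i/\E Y^i\leq1\qquad(i\geq1),
$$
with equality only if $\varphi(r)=e^{-r^p}$ almost everywhere. Consequently, $M_q^{1/q}$ is non-increasing in $q$ for every profile.
\end{lemma}

\begin{proof}
The two densities have the same normalizing constant, and $\varphi(r)-e^{-r^p}$ is first non-negative and then non-positive. This compares the tails. Integrating them against $ir^{i-1}$ compares the moments, and equality forces the tails to coincide. The last assertion follows by rescaling the variable.
\end{proof}

Put $\Xi_m(s)=(1+s/m)^{-m}$ for $s>-m$. This function is strictly convex, and its tangent at $0$ is $1-s$.

\begin{lemma}\label{lem:key}
Let $1\leq m<d$ be integers and let $\varphi$ be a profile with $M_j=1$, where either
\begin{enumerate}
\item[(a)] $j=d-m$, or
\item[(b)] $j=d-1\geq2$ and $\varphi\leq1$.
\end{enumerate}
Then
$$
M_d-sM_{d+1}\leq\Xi_m(s)\qquad\text{for all }s>-m.
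$$
Equality implies that $s=0$ and $\varphi(r)=e^{-r^p}$ almost everywhere.
\end{lemma}

\begin{proof}
For $s\leq0$, Lemma \ref{lem:crossing} gives $M_d-sM_{d+1}\leq1-s\leq\Xi_m(s)$, together with the equality statement. It remains to prove strict inequality for $s>0$.

Take $X,Y$ as in Lemma \ref{lem:crossing}, and set $i=d-j$, $a_q=\E Y^q$ and
$$
h(r)=\frac{r^i}{a_i}-\frac{sr^{i+1}}{a_{i+1}},\qquad c=\frac{i\,a_{i+1}}{(i+1)a_i}.
$$
The function $h$ increases on $[0,c/s]$ and decreases afterwards. Hence $h(\min\{r,c/s\})$ is a non-decreasing majorant of $h$, and
\begin{equation}\label{eq:Theta}
M_d-sM_{d+1}=\E h(X)\leq\E h(\min\{Y,c/s\})=:\Theta(s).
\end{equation}

\emph{Case} (a). Here $i=m$. With $G(r)=\Pro(Y>r)$ we have
$$
\Theta(s)=\frac{m+1}{a_{m+1}}\int_0^{c/s}r^{m-1}(c-sr)G(r)dr,\qquad
\Theta'(s)=-\frac{m+1}{a_{m+1}}\int_0^{c/s}r^mG(r)dr.
$$
Thus $\Theta(0^+)=1$, $\Theta'(0^+)=-1$ and $\Theta(\infty)=0$, so $\Delta=\Xi_m-\Theta$ satisfies
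$$
\Delta(0^+)=\Delta'(0^+)=\Delta(\infty)=0.
$$
Differentiating again, we find a constant $C>0$ such that
$$
\frac{\Theta''(s)}{\Xi_m''(s)}=C\Big(\frac1s+\frac1m\Big)^{m+2}G\Big(\frac cs\Big).
$$
The tail $G$ of a log-concave density is log-concave and decays exponentially. So this quotient is a log-concave function of $1/s$ which tends to $0$ as $s\to0$. It follows that $I=\{s>0:\Delta''(s)\leq0\}$ is an interval bounded away from $0$.

The interval $I$ is not empty, since otherwise $\Delta$ would be strictly increasing. By strict convexity, $\Delta>0$ on $(0,\inf I]$. A concave function on a half-line which starts from a positive value cannot tend to $0$, so $I$ is bounded. On $[\sup I,\infty)$ the function $\Delta$ is strictly convex and tends to $0$, hence it is positive. Finally, $\Delta$ is concave on $I$ and positive at both endpoints. Therefore $\Delta>0$ on $(0,\infty)$.

\emph{Case} (b). Here $i=1$. Since $m\leq j$, we have $\Xi_j\leq\Xi_m$ on $(0,\infty)$, and it is enough to show that
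\begin{equation}\label{eq:b}
M_{j+1}<\Xi_j(s)+sM_{j+2}\qquad(s>0).
\end{equation}
The sequences $(1+1/j)^{j+1}$ and $(1+2/j)^{j+1}$ decrease, so
\begin{equation}\label{eq:numbers}
(1+1/j)^{j+1}\leq27/8,\qquad(1+2/j)^{j+1}\leq8.
\end{equation}
For $q\geq2$, Euler's product formula gives
$$
\frac{\Gamma(\frac{q-1}p)\Gamma(\frac{q+1}p)}{\Gamma(\frac qp)^2}
=\prod_{\nu\geq0}\Big(1-\frac1{(q+\nu p)^2}\Big)^{-1}
\leq\prod_{\nu\geq0}\Big(1-\frac1{(q+\nu)^2}\Big)^{-1}=\frac q{q-1}.
$$
As $a_q=\Gamma(\frac{j+q}p)/\Gamma(\frac jp)$, we obtain $a_2/a_1^2\leq1+1/j$ and $a_1a_3/a_2^2<1+1/j$.

Let $0<s\leq1$. Using $(r-t)_+^2\leq\frac{4r^3}{27t}$ and \eqref{eq:numbers},
$$
\Theta(s)=1-s+\frac s{a_2}\E\Big(Y-\frac cs\Big)_+^2
\leq1-s+\frac{8a_1a_3}{27a_2^2}s^2<1-s+\Xi_j(1)s^2.
$$
The last expression is at most $\Xi_j(s)$, because $(\Xi_j(s)-1+s)/s^2=\int_0^1(1-u)\Xi_j''(us)du$ is decreasing in $s$.

Let $1\leq s\leq2$. The function $s\,\Xi_j(s)$ first increases and then decreases, and by \eqref{eq:numbers} it exceeds $\frac14(1+\frac1j)$ at $s=1$ and at $s=2$. Hence
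$$
\Theta(s)\leq h(c/s)=\frac{a_2}{4a_1^2s}<\Xi_j(s).
$$
In view of \eqref{eq:Theta}, this proves \eqref{eq:b} for $s\leq2$.

To finish, we show that the right-hand side of \eqref{eq:b} is non-decreasing for $s\geq2$, that is, $M_{j+2}\geq(1+2/j)^{-j-1}$. Among functions $0\leq\varphi\leq1$ with $M_j=1$, the moment $M_{j+2}$ is smallest for $\chi_{(0,t]}$, where $t^j=\Gamma(1+j/p)$. Also, $\log\Gamma(1+x)-x\log(1+x)$ vanishes at $0$ and has second derivative
$$
\sum_{\nu\geq2}\frac1{(x+\nu)^2}-\frac1{1+x}<0,
$$
so $\Gamma(1+x)^{1/x}/(1+x)$ decreases. With $x=j/p$ and $y=(j+2)/p$ we conclude that
$$
M_{j+2}\geq\frac{\Gamma(1+x)^{y/x}}{\Gamma(1+y)}\geq\Big(\frac{1+x}{1+y}\Big)^y
\geq\Big(1+\frac2{j+1}\Big)^{-j-2}\geq\Big(1+\frac2j\Big)^{-j-1}.\qedhere
$$
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:powers}
If $h\in\F(\R^n)$ and $\|h\|_\infty=1$, then $\int h^\alpha\leq\alpha^{-n}\int h$ for $0<\alpha\leq1$, and $0\leq\Ent(h)\leq n$.
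\end{lemma}

\begin{proof}
After a translation $h(0)=1$, and then $h(x)^\alpha\leq h(\alpha x)$. By Jensen's inequality, $e^{(1-\alpha)\Ent(h)}\leq\int h^\alpha/\int h\leq\alpha^{-n}$. Now take logarithms and let $\alpha\to1$.
\end{proof}

Our last lemma turns examples for sections and projections into examples for pairs of functions. For a centered $f\in\F(\R^k\times\R^l)$ put
$$
W(f)=\frac{\|f\|_\infty\int f}{\int_{\R^k}Pf(x)dx\int_{\R^l}f(0,y)dy},
$$
where integration over $\R^0$ means evaluation.

\begin{lemma}\label{lem:flat}
Let $k+l=n$ with $k,l\geq0$, and let $f\in\F(\R^k\times\R^l)$ and $g\in\F(\R^l\times\R^k)$ be centered. Then $f_\varepsilon(x,y)=f(x,y/\varepsilon)$ and $g_\varepsilon(x,y)=g(y,x/\varepsilon)$ are centered, have the same maxima and entropies as $f$ and $g$, and satisfy
$$
\liminf_{\varepsilon\to0^+}R(f_\varepsilon,g_\varepsilon)\geq W(f)W(g).
$$
\end{lemma}

\begin{proof}
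Only the last claim needs proof. Changing variables, $\int f_\varepsilon\int g_\varepsilon=\varepsilon^n\int f\int g$ and
\begin{align*}
f_\varepsilon*g_\varepsilon(0)&=\varepsilon^n\int f(\varepsilon x,y)g(-\varepsilon y,-x)dxdy,\\
f_\varepsilon\star g_\varepsilon(x,y)&=\sup_{u,v}f(x-\varepsilon u,v)g(y-\varepsilon v,u).
\end{align*}
Choose $C,c>0$ with $f,g\leq Ce^{-c\|\cdot\|_1}$. The integrand in the first line is at most $C^2e^{-c\|(x,y)\|_1}$. For $\varepsilon\leq\frac12$, the product in the second line is at most $C^2e^{-c\|(x,y)\|_1}e^{-c\|(u,v)\|_1/2}$. By upper semi-continuity and this uniform decay in $(u,v)$, the upper limits of the integrand and of the supremum are at most $f(0,y)g(0,-x)$ and $Pf(x)Pg(y)$, respectively. The reverse Fatou lemma gives the claim.
\end{proof}

\section{Reverse functional Rogers-Shephard inequalities}\label{sec:proofs}

We begin with sections and projections. We use Ball's theorem (\cite{B}; see \cite[Theorem 2.5.5]{BGVV} for functions that are not even): if $F$ is log-concave, $F(0)>0$ and $q\geq1$, then the set $\{z:q\int_0^\infty r^{q-1}F(rz)dr\geq F(0)\}$ is convex.

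\begin{proof}[Proof of Theorem \ref{thm:sections}]
Assume $F(0)=1$ and let $d=k+m$. Put $j=k$ if $m\leq k$, and $j=d-1$ otherwise. In both cases $j\geq\max\{k,m\}$. For $z\neq0$ define
$$
\rho_q(z)=\Big(\frac q{\Gamma(1+q/p)}\int_0^\infty r^{q-1}F(rz)dr\Big)^{1/q}.
$$
The function $r\mapsto F(rz)$ is either a profile or identically zero on $(0,\infty)$, so $\rho_q(z)$ is non-increasing in $q$. Write $\theta=(\theta_x,\theta_y)\in S^{d-1}$ and let $d\theta$ be the surface measure. Polar coordinates and the hypothesis on the barycenter give
\begin{equation}\label{eq:polar}
\frac1d\int_{S^{d-1}}\rho_d^d\,d\theta=\frac{\int F}{\Gamma(1+d/p)},\qquad
\int_{S^{d-1}}\theta_x\,\rho_{d+1}^{d+1}\,d\theta=0.
\end{equation}

By Ball's theorem, the set $K$ with radial function $\rho_j$ is convex. It is compact because $F$ is upper semi-continuous and decays exponentially, and it generates the same cone as $\{F>0\}$. Let $A$ be its projection onto $\R^k$. Since $\int xF=0$, the set $\{F>0\}$ lies in no half-space $\{\langle x,e\rangle\geq0\}$ with $e\neq0$. Hence $0\in\operatorname{int}A$.

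Let $v(x)$ be the $m$-dimensional volume of $K_x=\{y:(x,y)\in K\}$. We claim that
\begin{equation}\label{eq:two}
v(0)\leq\frac{\int F(0,y)dy}{\Gamma(1+m/p)},\qquad|A|\leq\frac{\int PF}{\Gamma(1+k/p)}.
\end{equation}
The first bound follows from $\rho_j\leq\rho_m$ and polar coordinates in $\R^m$. For the second, if $(x,y)\in K$ and $x\neq0$, then
$$
1\leq\rho_k(x,y)^k\leq\frac k{\Gamma(1+k/p)}\int_0^\infty r^{k-1}PF(rx)dr,
$$
and the set where the right-hand side is at least $1$ has volume $\int PF/\Gamma(1+k/p)$.

By the Brunn-Minkowski inequality, $v^{1/m}$ is concave on $A$. It is positive in the interior of $A$, so a supporting hyperplane at the origin provides $\eta\in\R^k$ with
$$
v(x)^{1/m}\leq v(0)^{1/m}\Big(1+\frac{\langle\eta,x\rangle}m\Big),\qquad x\in A.
$$
Consequently,
\begin{equation}\label{eq:upper}
\int_K\Xi_m(\langle\eta,x\rangle)dxdy=\int_Av(x)\,\Xi_m(\langle\eta,x\rangle)dx\leq v(0)|A|.
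\end{equation}

We now bound the same integral from below, ray by ray. Fix $\theta$ with $\rho_j=\rho_j(\theta)>0$ and set $s=\frac d{d+1}\rho_j\langle\eta,\theta_x\rangle$. Then $s>-m$, because $\rho_j\theta_x\in A$. The profile $\varphi(r)=F(r\rho_j\theta)$ has moments $M_q=(\rho_q/\rho_j)^q$. It falls under case (a) of Lemma \ref{lem:key} if $m\leq k$, and under case (b) otherwise. Jensen's inequality and that lemma yield
\begin{equation}\label{eq:ray}
d\int_0^{\rho_j}\Xi_m(r\langle\eta,\theta_x\rangle)r^{d-1}dr\geq\rho_j^d\,\Xi_m(s)
\geq\rho_d^d-\frac d{d+1}\langle\eta,\theta_x\rangle\rho_{d+1}^{d+1}.
\end{equation}
If $\rho_j(\theta)=0$, all the terms vanish. Integrating over the sphere and using \eqref{eq:polar} and \eqref{eq:upper}, we get
$$
\frac{\int F}{\Gamma(1+d/p)}\leq v(0)|A|.
$$
Together with \eqref{eq:two}, this is the desired inequality.

Suppose that equality holds. Then there is equality in \eqref{eq:ray} for almost every $\theta$. By Lemma \ref{lem:key}, for almost every $\theta$ with $\rho_j(\theta)>0$ we have $\langle\eta,\theta_x\rangle=0$ and $F(r\theta)=e^{-(r/\rho_j(\theta))^p}$ for almost every $r$. Thus $\eta=0$ and $F=e^{-\|\cdot\|_K^p}$ almost everywhere. Both functions belong to $\F(\R^d)$, so they agree everywhere.

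Equality in \eqref{eq:upper} now shows that $v$ is constant on $\operatorname{int}A$. By the equality case of the Brunn-Minkowski inequality, $K_x=K_0+T(x)$ there, for some map $T$ with $T(0)=0$. The convexity of $K$ forces $T$ to be affine, so $K$ has the stated form with $B=K_0$. Finally, $\int xF$ is a positive multiple of $\int_Kx\,dxdy=|B|\int_Ax\,dx$, so $A$ is centered.

Conversely, for such a body $K$ and $F=e^{-\|\cdot\|_K^p}$ we have $PF=e^{-\|\cdot\|_A^p}$, $F(0,\cdot)=e^{-\|\cdot\|_B^p}$ and $|K|=|A||B|$, which gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the inequality in Corollary \ref{cor:p}]
Let
\begin{equation}\label{eq:F}
F(x,y)=f(y)g(x-y),\qquad x,y\in\R^n.
\end{equation}
Then $\int F=\int f\int g$, $PF=f\star g$ and $\int F(0,y)dy=f*g(0)$. As the barycenters are opposite, $\int xF=0$. If $f,g\in\F_p(\R^n)$, then $F\in\F_p(\R^{2n})$, and Theorem \ref{thm:sections} with $k=m=n$ gives the inequality in the corollary.

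Now let $f,g\in\F(\R^n)$. Whenever $f(a)g(-a)>0$, the functions $f(\cdot+a)$ and $g(\cdot-a)$ belong to $\F_1(\R^n)$ and have opposite barycenters. Their convolution and Asplund product are those of $f$ and $g$. Apply the corollary to them with $p=1$ and take the supremum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Assume $\|f\|_\infty=\|g\|_\infty=1$ and define $F$ by \eqref{eq:F}, so that $\Ent(F)=S$. Let $\alpha,\beta\in(0,1]$. By Pr\'ekopa's theorem, $\psi(x)=\int F(x,y)^\beta dy$ is log-concave. The origin is interior to its support, because $\int xF=0$. Hence $\psi(x)\leq\psi(0)e^{\langle\eta,x\rangle}$ for some $\eta\in\R^n$, and
$$
\psi(0)\int(PF)^\alpha\geq\int F(x,y)^{\alpha+\beta}e^{-\langle\eta,x\rangle}dxdy\geq e^{-(\alpha+\beta-1)S}\int F.
$$
The last step is Jensen's inequality for the probability density $F/\int F$. In other words,
$$
\int f\int g\leq e^{(\alpha+\beta-1)S}\int(f\star g)^\alpha\int\big(f(y)g(-y)\big)^\beta dy.
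$$
Take $\beta=1$, apply Lemma \ref{lem:powers} to $f\star g$ and minimize over $\alpha$. This gives $R(f,g)\leq\Phi_n(S)$. The same lemma gives $S\leq2n$, and so $\Phi_n(S)\leq(2e)^n$.

If $f(0)=g(0)=1$, Lemma \ref{lem:powers} also applies to $f(y)g(-y)$. Then
$$
R(f,g)\leq e^{-S}\cdot\alpha^{-n}e^{\alpha S}\cdot\beta^{-n}e^{\beta S},
$$
and we minimize over both parameters.
\end{proof}

\section{Lower estimates for the best constants}\label{sec:examples}

The examples below rest on one idea: $f$ and $g$ are made thin in complementary directions.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(i) and of the optimality in Corollary \ref{cor:p}]
Write $n-1=k+l$ with $k=\lfloor\frac{n-1}2\rfloor$, and let $Q_i=[-\frac12,\frac12]^i$. For $0<\varepsilon<1$ put $U=Q_k\times\varepsilon Q_l$ and $V=\varepsilon Q_k\times Q_l$, so that $|U\cap V|=|U||V|$. On $\R\times\R^{n-1}$ define, for $t\geq0$,
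$$
f(t,z)=e^{-t^p}\chi_{tU}(z),\qquad g(-t,z)=e^{-t^p}\chi_{tV}(z),
$$
and let both functions vanish elsewhere. They belong to $\F_p(\R^n)$, attain their maximum at the origin and have opposite barycenters. With $\gamma=\Gamma(1+n/p)$,
$$
\int f=\frac\gamma n|U|,\qquad\int g=\frac\gamma n|V|,\qquad f*g(0)=2^{-n/p}\,\frac\gamma n|U||V|.
$$
Moreover, $f\star g=e^{-\|\cdot\|_D^p}$, where
$$
D=\{(s-t,z):s,t\geq0,\ s^p+t^p\leq1,\ z\in sU+tV\}.
$$
Thus $R(f,g)=2^{n/p}/(n|D|)$. For a given value of $s-t$, the set $sU+tV$ is largest when $s^p+t^p=1$. Its volume is $(s+\varepsilon t)^k(\varepsilon s+t)^l$. Integrating along this curve with respect to $d(s-t)$, we obtain
\begin{align*}
\lim_{\varepsilon\to0}|D|&=\int_0^1s^k(1-s^p)^{l/p}ds+\int_0^1t^l(1-t^p)^{k/p}dt\\
&=\frac1{(k+1)C_p(k+1,l)}+\frac1{(l+1)C_p(k,l+1)}.
\end{align*}

By Stirling's formula, $\Gamma(1+x)$ is comparable to $\sqrt{1+x}\,(x/e)^x$ on $[0,\infty)$. Hence, with absolute constants $c,C>0$,
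$$
C_p(k+1,l),\ C_p(k,l+1)\geq\frac{c\,2^{n/p}}{\sqrt{1+n/p}},\qquad C_p(n,n)\leq\frac{C\,4^{n/p}}{\sqrt{1+n/p}}.
$$
Since $k+1,l+1\geq n/2$, the limit of $R(f,g)$ is at least $\frac c{4C}C_p(n,n)$. This completes the proof of Corollary \ref{cor:p}.

For $p=1$ the limit of $R(f,g)$ is
$$
2^{n-1}\binom{n-1}k=\frac{w_{\lfloor n/2\rfloor}}{4w_n}\binom{2n}n,\qquad\text{where }w_i=4^{-i}\binom{2i}i.
$$
If $n\geq2$ and $i=\lfloor n/2\rfloor$, the inequality between the arithmetic and harmonic means gives
$$
\frac{w_i}{w_n}\geq\prod_{\nu=i+1}^{2i}\frac{2\nu}{2\nu-1}\geq1+\sum_{\nu=i+1}^{2i}\frac1{2\nu-1}\geq\frac43.
$$
For $n=1$, the functions $f=g=e^{-|x|}$ have $R(f,g)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(ii)]
Let $\ell(x)$ denote the sum of the coordinates of $x$. As $t$ runs over $(0,\infty]$, the entropy $a$ of $f=e^{-\ell}\chi_{[0,t]^n}$ takes every value in $(0,n]$. Since $\ell$ is linear, $f$ equals $e^{-a}$ at its barycenter. For $a=0$, the characteristic function of a cube has the same property.

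Translate $f$ so that it is centered and use Lemma \ref{lem:flat} with $l=0$. In this case $W(f)=e^a$, and $W(g)=1$ for every centered $g$. Taking $a=S$ and $g$ a characteristic function, we settle the case $S\leq n$, in view of Theorem \ref{thm:entropy}. If $n=1$ and $1<S\leq2$, we take $a=1$ and $g$ with maximum $1$ and entropy $S-1$, and note that $e\geq\Phi_1(S)/2$.

Now let $n\geq2$ and $\tau=S/n-1\in(0,1]$. Put $k=\lfloor n/2\rfloor$, $l=n-k$, $a=k+\tau l$ and $b=l+\tau k$, so that $a+b=S$ and $a,b\leq n$. Let $f(x,y)=e^{-\ell(x)}$ on the convex set
$$
\{(x,y):x\in[0,\infty)^k,\ y\in\ell(x)^\tau Q_l\},
$$
and $f=0$ elsewhere. Then $\int Pf=1$ and $\int f=\Gamma(a)/\Gamma(k)$. Under the density $f/\int f$, the variable $\ell(x)$ has the Gamma distribution with parameter $a$. Hence $\Ent(f)=a$, and the section of $f$ through its barycenter has integral $a^{a-k}e^{-a}$. After centering $f$, Stirling's bounds give
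$$
W(f)=\frac{\Gamma(a)e^a}{\Gamma(k)a^{a-k}}\geq e^{-1/12}\sqrt{\frac ka}\Big(\frac{ea}k\Big)^k.
$$
Construct $g$ in the same way, with $k$ and $l$ interchanged. Its entropy is $b$, and
$$
W(f)W(g)\geq e^{-1/6}\,\frac{\sqrt{kl}}n\Big(\frac{na}{kS}\Big)^k\Big(\frac{nb}{lS}\Big)^l\Phi_n(S).
$$
The number $a/S$ lies in $[k/n,1/2]$, where $u^k(1-u)^l$ is decreasing. Using also $\log u\leq u-1$,
$$
\Big(\frac{na}{kS}\Big)^k\Big(\frac{nb}{lS}\Big)^l\geq\Big(\frac n{2k}\Big)^k\Big(\frac n{2l}\Big)^l\geq e^{-(k-l)^2/n}\geq e^{-1/3}.
$$
Finally, $\sqrt{kl}/n\geq\sqrt2/3$ and $\frac{\sqrt2}3e^{-1/2}>\frac14$, so the result follows from Lemma \ref{lem:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(iii)]
The upper bound is contained in Theorem \ref{thm:entropy}. For the lower bound, let $n=2k$ and consider on $\R^k\times\R^k$ the even functions
$$
h_t(z)=e^{-t\|z\|_\infty}\chi_{[-1,1]^n}(z),\qquad t\geq0.
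$$
With $J_i(t)=i\int_0^1r^{i-1}e^{-tr}dr$ we have
$$
W(h_t)=\frac{J_{2k}(t)}{J_k(t)^2},\qquad\Ent(h_t)=-\frac{tJ_{2k}'(t)}{J_{2k}(t)}.
$$
The probability measures $ir^{i-1}dr$ on $[0,1]$ concentrate at $1$ as $i\to\infty$. So, as $k\to\infty$, these two continuous functions of $t$ converge locally uniformly to $e^t$ and $t$, respectively. For large $k$ we can therefore choose $t_k$ with $\Ent(h_{t_k})=a$ and $t_k\to a$, and then $W(h_{t_k})\to e^a$. Do the same for $b$ and apply Lemma \ref{lem:flat}, whose construction preserves evenness.
\end{proof}

\end{document}
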